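\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RK}{\mathrm{RK}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\infl}{\mathsf{inf}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the Going-Down principle for ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 22A22, 46L80}
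\keywords{Going-Down principle, ample groupoids, equivariant KK-theory}

\begin{document}

\begin{abstract}
We give a short proof of B\"onicke's Going-Down principle, by which isomorphisms in the topological K-theory of an ample groupoid $G$ can be detected on compact open subgroupoids. We compute topological K-theory on the space of non-zero positive $C_0$-functions on the range fibres of $G$. The functions with prescribed gaps in their range form an open cover of this space, and each member of the cover deforms onto an \'etale $G$-space. A Mayer--Vietoris argument then gives the theorem without simplicial complexes, induced algebras or localisation of categories. The same proof gives a version for all \'etale groupoids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The assembly map of Baum, Connes and Higson \cite{BCH} compares the $\K$-theory of a reduced crossed product $A\rtimes_r G$ with the topological $\K$-theory
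\[
\Ktop_*(G;A)=\varinjlim_{Z\subseteq\mathcal E(G)}\KK^G_*(C_0(Z),A).
\]
Here $\mathcal E(G)$ is a universal proper $G$-space and $Z$ ranges over its $G$-compact subsets. Thanks to Le Gall \cite{LeGall} and Tu \cite{Tu99}, this definition is available for groupoids as well as for groups.

Since it is built from proper actions, topological $\K$-theory should be governed by the compact parts of $G$. For groups this is made precise by the Going-Down principle of Chabert, Echterhoff and Oyono-Oyono \cite{CEO}. B\"onicke \cite[Theorem~7.10]{Bon} proved the following version for ample groupoids, and deduced that the assembly map is split injective for those that are strongly amenable at infinity.

\begin{thmx}[see Theorem \ref{Thm:Main}]\label{Thm:A}
Let $G$ be a second countable ample Hausdorff groupoid, let $A$ and $B$ be separable $G$-algebras, and let $x\in\KK^G(A,B)$. Assume that
\[
\cdot\otimes\res_H^G(x):\KK^H_*(C(H^{(0)}),A_{|H})\to\KK^H_*(C(H^{(0)}),B_{|H})
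\]
is bijective for every compact open subgroupoid $H\subseteq G$. Then so is
\[
\cdot\otimes x:\Ktop_*(G;A)\to\Ktop_*(G;B).
\]
\end{thmx}

The degree is suppressed in the hypothesis as displayed in \cite{Bon}. Both degrees are needed, as one sees from the trivial group with $A=0$ and $B=C_0(\mathbb R)$.

We know of three earlier approaches. B\"onicke develops induced algebras and modules, shows that the operators in Kasparov cycles can be made equivariant, and obtains a compression isomorphism. He then approximates $\mathcal E(G)$ by $G$-simplicial complexes, subdivides them and inducts over skeleta. B\"onicke and Proietti \cite[Theorem~4.4]{BP} treat all \'etale groupoids by the method of Meyer and Nest \cite{MN}. They prove an induction-restriction adjunction, construct a complementary pair of subcategories of $\KK^G$, and identify $\Ktop$ with the resulting localisation, using $E$-theory along the way. Most recently, Mao \cite{Mao} extended the simplicial approach to \'etale groupoids, with a bicategorical proof of the adjunction based on work of Miller \cite{Miller}. These theories have other uses, which we do not try to recover. Our purpose is to show that Theorem \ref{Thm:A} needs none of them.

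Call a proper $G$-space \emph{good} if $x$ induces an isomorphism on its equivariant $\K$-homology with $G$-compact supports. After some preliminaries in Section \ref{Sec:Prelim}, the proof has three steps.
\begin{enumerate}
\item A space is good if it has a cover by good invariant open sets which is closed under pairwise intersections (Section \ref{Sec:KK}).
\item Proper \'etale $G$-spaces are good, because locally their $\K$-homology is a retract of the groups in the hypothesis. The retraction is a three-line computation (Section \ref{Sec:Comp}).
\item Topological $\K$-theory is the $\K$-homology of the space of non-zero positive $C_0$-functions on the range fibres of $G$. For a finite set $T$ of positive numbers, the functions that omit the values in $T$ and have norm greater than $\max T$ form an open subset. Rounding the values deforms this subset onto an \'etale $G$-space, so (1) and (2) apply (Section \ref{Sec:GD}).
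\end{enumerate}
From $\KK$-theory we use only the general properties (K1)--(K4) listed in Section \ref{Sec:KK}, and we use no result of \cite{Bon}. Ampleness enters only in step (2). A few more lines therefore give a variant of the \'etale results of \cite{BP,Mao}.

\begin{thmx}[see Theorem \ref{Thm:Etale}]
Let $G$ be a second countable locally compact Hausdorff \'etale groupoid, let $A$ and $B$ be separable $G$-algebras, and let $x\in\KK^G(A,B)$. If $\res^G_H(x)$ induces an isomorphism on $\Ktop_*(H;\cdot)$ for every proper open subgroupoid $H$, then $x$ induces an isomorphism on $\Ktop_*(G;\cdot)$.
\end{thmx}

Several ingredients are borrowed. Step (1) combines Segal's mapping cylinder argument \cite[\S4]{Segal} with the usual induction over a cover \cite[\S5]{BT}. The two classes used in step (2) are the unit and counit of the adjunction in \cite{MN} and \cite[Theorem~2.3]{BP}, written for \'etale $G$-spaces; we need just one of the two triangle identities. For groups, the space in step (3) is due to Abels \cite{Abels}. Covering a space of operators according to spectral gaps is familiar from index theory, see for example \cite{AS}. What we believe to be new is the use of this cover of Abels' space in place of a cell decomposition.

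\section{Preliminaries on groupoids and proper actions}\label{Sec:Prelim}

Throughout, $G$ is a second countable locally compact Hausdorff \'etale groupoid with range and domain maps $r,d:G\to G^{(0)}$. We write $G^u=r^{-1}(u)$ and $G_U^U=r^{-1}(U)\cap d^{-1}(U)$. The groupoid is \emph{ample} if it has a basis of compact open bisections. We assume this only where stated.

All $G$-spaces are second countable and Hausdorff, but they need not be locally compact. Anchor maps are denoted by $p$, and a \emph{$G$-map} is a continuous equivariant map. A $G$-space is \emph{\'etale} if $p$ is a local homeomorphism, in which case it is locally compact. The saturation $GU$ of an open subset $U$ of a $G$-space is open, because open bisections act by homeomorphisms between open sets. A subset is \emph{$G$-compact} if it equals $GC$ for a compact set $C$.

\begin{defi}
A $G$-space $Y$ is \emph{proper} if, whenever sequences $(y_n)$ and $(g_ny_n)$ both converge in $Y$, the sequence $(g_n)$ has a convergent subsequence in $G$.
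\end{defi}

For locally compact $Y$ this is the usual notion \cite[Proposition~2.14]{Tu04}. If $Y$ is proper, then so are $Y\times[0,1]$ and all invariant subspaces of $Y$. The following facts are standard for locally compact spaces.

\begin{lemma}\label{Lem:Cocompact}
Let $Z$ be a $G$-compact subset of a proper $G$-space $Y$. Then $Z$ is closed and locally compact, $Z/G$ is compact Hausdorff, and every $G$-map $\varphi$ from $Z$ to a proper $G$-space is a proper map.
\end{lemma}

\begin{proof}
Write $Z=GC$ with $C$ compact. The space $S=\{(g,c)\in G\times C: d(g)=p(c)\}$ is locally compact, and the action gives a continuous surjection $m:S\to Z$. If $\varphi(g_nc_n)=g_n\varphi(c_n)$ converges, then $(g_n,c_n)$ has a convergent subsequence, by compactness of $C$ and properness of the target. Hence $\varphi\circ m$ is closed and proper, and so $\varphi$ is proper.

Taking for $\varphi$ the inclusion into $Y$, we see that $Z$ is closed and that $m$ is closed with compact fibres. Given $z\in Z$, choose a relatively compact open set $O\supseteq m^{-1}(z)$ in $S$. The compact set $m(\overline O)$ contains the neighbourhood $Z\setminus m(S\setminus O)$ of $z$, so $Z$ is locally compact. Finally, $Z/G$ is the image of $C$. It is Hausdorff because the quotient map is open and, by properness, the orbit relation is closed.
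\end{proof}

A closed invariant subset $F$ of $GC$ equals $G(F\cap C)$ and is therefore $G$-compact. In particular, the intersection of two $G$-compact subsets of a proper $G$-space is $G$-compact.

\section{Equivariant KK-Theory}\label{Sec:KK}

All $G$-algebras are separable, and $\KK^G_*$ denotes Le Gall's theory, which is homotopy invariant and $\mathbb Z/2$-graded. We write $\otimes$ for the Kasparov product and $\boxtimes$ for the maximal tensor product over $G^{(0)}$, whose unit is $C_0(G^{(0)})$. We use four general properties. For (K1)--(K3) see \cite[\S\S6--7]{LeGall} and \cite[\S3]{EM}. For (K4) see \cite[Appendix~A]{PY} or \cite[\S1.1]{BP}.

\begin{itemize}
\item[(K1)] \emph{Exterior products.} Tensoring with a $G$-algebra is a functor on $\KK^G$. For $e\in\KK_0^G(C,C')$ and $y\in\KK_*^G(D,D')$ one has
\[
(1_C\boxtimes y)\otimes(e\boxtimes 1_{D'})=(e\boxtimes 1_D)\otimes(1_{C'}\boxtimes y).
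\]
\item[(K2)] \emph{Change of groupoid.} Continuous groupoid homomorphisms induce pullback functors, compatibly with composition. For a locally compact $G$-space $X$ there is thus a functor $p^*:\KK^G\to\KK^{G\ltimes X}$. There is also a forgetful functor $p_*$ in the other direction, and $p_*p^*$ is tensoring with $C_0(X)$.
\item[(K3)] \emph{Morita invariance.} If an open set $U\subseteq G^{(0)}$ meets every orbit, then restriction from $G$ to $G_U^U$ is bijective on all equivariant $\KK$-groups.
\item[(K4)] \emph{Excision.} An extension $0\to I\to E\to Q\to0$ of $G$-algebras with an equivariant completely positive contractive section gives an exact sequence
\[
\cdots\to\KK^G_*(Q,D)\to\KK^G_*(E,D)\to\KK^G_*(I,D)\to\KK^G_{*+1}(Q,D)\to\cdots,
\]
natural for morphisms of extensions and for Kasparov products in $D$.
\end{itemize}

For a proper $G$-space $Y$ and a $G$-algebra $D$ put
\[
\RK^G_*(Y;D)=\varinjlim_{Z\subseteq Y}\KK^G_*(C_0(Z),D),
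\]
where $Z$ ranges over the $G$-compact subsets. By Lemma \ref{Lem:Cocompact} this is well defined, covariant for $G$-maps and invariant under $G$-homotopy. From now on we fix $x\in\KK^G(A,B)$.

\begin{defi}
A proper $G$-space $Y$ is \emph{good} if $\cdot\otimes x:\RK^G_*(Y;A)\to\RK^G_*(Y;B)$ is bijective in both degrees.
\end{defi}

\begin{prop}\label{Prop:Local}
Let $\mathcal W$ be a cover of a proper $G$-space $Y$ by good invariant open sets. If $\mathcal W$ is closed under pairwise intersections, then $Y$ is good.
\end{prop}

\begin{proof}
Suppose first that $Y=W_0\cup W_1$, where $W_0$, $W_1$ and $W_0\cap W_1$ are good invariant open sets. The pairs $L=(L_0,L_1)$ of $G$-compact sets $L_i\subseteq W_i$ form a directed set. For each pair consider the $G$-compact subset
\[
M_L=(L_0\times\{0\})\cup\big((L_0\cap L_1)\times[0,1]\big)\cup(L_1\times\{1\})
\]
of $Y\times[0,1]$, and put $M_*(D)=\varinjlim_L\KK^G_*(C_0(M_L),D)$. Restriction to the two ends gives an extension
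\[
0\to C_0\big((L_0\cap L_1)\times(0,1)\big)\to C_0(M_L)\to C_0(L_0)\oplus C_0(L_1)\to0,
\]
and linear interpolation is an equivariant completely positive contractive section. Every $G$-compact subset of $W_0\cap W_1$ occurs as some $L_0\cap L_1$. In the limit, (K4) therefore gives an exact sequence, natural in $D$,
\[
\cdots\to\RK^G_*(W_0\cap W_1;D)\to\RK^G_*(W_0;D)\oplus\RK^G_*(W_1;D)\to M_*(D)\to\cdots.
\]
By the five lemma, $\cdot\otimes x:M_*(A)\to M_*(B)$ is bijective. It remains to see that the projections $\pi:M_L\to Y$ induce a bijection $\pi_*:M_*(D)\to\RK^G_*(Y;D)$.

Let $Z\subseteq Y$ be $G$-compact. On the compact Hausdorff space $Z/G$ choose a partition of unity $\tau_0,\tau_1$ with $\operatorname{supp}\tau_i\subseteq(Z\cap W_i)/G$, and let $L_i'\subseteq Z$ be the preimage of $\operatorname{supp}\tau_i$. Then $\sigma(z)=(z,\tau_1(Gz))$ defines a $G$-map $\sigma:Z\to M_{L'}$ with $\pi(\sigma(z))=z$. Hence $\pi_*$ is surjective.

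Now let $\xi\in\KK^G_*(C_0(M_L),D)$ map to zero. Then $\pi_*\xi=0$ in $\KK^G_*(C_0(Z),D)$ for some $G$-compact $Z\supseteq L_0\cup L_1$. Choose $\sigma:Z\to M_{L'}$ as above and enlarge $L'$ so that $L'\geq L$. For each $y$, the set $\{t:(y,t)\in M_{L'}\}$ is convex. The inclusion $M_L\to M_{L'}$ is thus $G$-homotopic to $\sigma\circ\pi$, linearly in the second coordinate, and so it sends $\xi$ to $\sigma_*\pi_*\xi=0$. Hence $\pi_*$ is injective and $Y$ is good.

In the general case, every union of $n$ members of $\mathcal W$ is good by induction on $n$, because $(W_1\cup\dots\cup W_{n-1})\cap W_n$ is a union of $n-1$ members. Each $G$-compact subset of $Y$ lies in such a finite union, so $\RK^G_*(Y;D)$ is the direct limit of the groups of these unions. Therefore $Y$ is good.
\end{proof}

\section{The Compression Homomorphism}\label{Sec:Comp}

Let $X$ be an \'etale $G$-space, and suppose that $X=GU$ for an open set $U$ on which $p$ is injective. The projection $G\ltimes X\to G$ is a homomorphism and a local homeomorphism, and it is injective on $(G\ltimes X)_U^U$. It therefore identifies $(G\ltimes X)_U^U$ with the open subgroupoid
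\[
H=\{g\in G: gU\cap U\neq\emptyset\},\qquad H^{(0)}=p(U).
\]
If $X$ is proper, then $H$ is proper. If in addition $U$ is compact, then $H$ is compact.

The next statement takes the place of the compression isomorphism \cite[Theorem~6.2]{Bon}, from which we borrow the names of the maps. For Theorem \ref{Thm:A} only the case $F=X$ is needed.

\begin{prop}\label{Prop:Retract}
Let $F\subseteq X$ be closed and invariant, and put $F_H=p(F\cap U)$. For every $G$-algebra $D$ there are homomorphisms
\[
\KK^G_*(C_0(F),D)\xrightarrow{\ \comp\ }\KK^H_*(C_0(F_H),D_{|H})\xrightarrow{\ \infl\ }\KK^G_*(C_0(F),D)
\]
whose composition is the identity. Both are natural for inclusions of the sets $F$, and both intertwine $\cdot\otimes x$ and $\cdot\otimes\res^G_H(x)$.
\end{prop}

\begin{proof}
By (K3), applied to $G\ltimes X$, restriction identifies $\KK_*^{G\ltimes X}(C_0(F),p^*D)$ with the middle group. It takes $p^*x$ to $\res^G_H(x)$ by (K2). So we may work over $G\ltimes X$.

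Let $\ell^2(X)$ be the completion of $C_c(X)$ for the $C_0(G^{(0)})$-valued inner product
\[
\langle\xi,\eta\rangle(u)=\sum_{p(z)=u}\overline{\xi(z)}\eta(z),
\]
with $G$ acting by translation and $C_0(X)$ by multiplication. If $\xi$ and $\eta$ are supported in one open set on which $p$ is injective, then $\xi\overline\eta$ acts as the rank-one operator $\xi\langle\eta,\cdot\rangle$. Such products span $C_c(X)$, so $C_0(X)$ acts by compact operators. With the zero operator we obtain a class
\[
e\in\KK^G_0(C_0(X),C_0(G^{(0)})).
\]

The diagonal $\Delta=\{(z,z):z\in F\}$ is closed in $X\times_{G^{(0)}}F$, and it is open because $p$ is locally injective. Extension by zero from $\Delta\cong F$ is a $G\ltimes X$-equivariant $*$-homomorphism
\[
\delta:C_0(F)\to C_0(X\times_{G^{(0)}}F)=p^*C_0(F).
\]
The class $e\boxtimes1_{C_0(F)}$ is represented by multiplication operators on the completion of $C_c(X\times_{G^{(0)}}F)$, where the inner product sums over the first coordinate. This module splits equivariantly into the parts supported on $\Delta$ and off $\Delta$. Through $\delta$, the first is the identity bimodule of $C_0(F)$, and $C_0(F)$ acts by zero on the second. Hence
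\begin{equation}\label{Eq:Triangle}
p_*[\delta]\otimes(e\boxtimes1_{C_0(F)})=1_{C_0(F)}.
\end{equation}

Define $\comp(y)=[\delta]\otimes p^*y$ and $\infl(w)=p_*w\otimes(e\boxtimes1_D)$. By (K2), (K1) and \eqref{Eq:Triangle},
\begin{align*}
\infl(\comp(y))&=p_*[\delta]\otimes(1_{C_0(X)}\boxtimes y)\otimes(e\boxtimes1_D)\\
&=p_*[\delta]\otimes(e\boxtimes1_{C_0(F)})\otimes y\\
&=y.
\end{align*}
Clearly $\comp(y\otimes x)=\comp(y)\otimes p^*x$, and (K1) gives
\[
\infl(w\otimes p^*x)=p_*w\otimes(1_{C_0(X)}\boxtimes x)\otimes(e\boxtimes1_B)=\infl(w)\otimes x.
\]
Naturality in $F$ holds because $e$ does not depend on $F$ and $\delta$ commutes with restriction of functions.
\end{proof}

\section{The Going-Down Principle}\label{Sec:GD}

By definition $\Ktop_*(G;D)=\RK^G_*(\mathcal E(G);D)$, where the universal proper $G$-space $\mathcal E(G)$ can be taken locally compact and second countable \cite[\S6]{Tu99}. We need only that $Y=\mathcal E(G)$ has the following property:
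\begin{itemize}
\item[(U)] Every proper $G$-compact $G$-space admits a $G$-map to $Y$, unique up to $G$-homotopy.
\end{itemize}
If two proper $G$-spaces satisfy (U), then mapping the $G$-compact subsets of each into the other gives mutually inverse isomorphisms on $\RK^G_*(\,\cdot\,;D)$, natural in $D$. So any proper $G$-space satisfying (U) computes topological $\K$-theory.

To construct a convenient one, let $\mathcal C=\coprod_{u\in G^{(0)}}C_0(G^u)$ be the bundle associated with the $G$-algebra $C_0(G)$, with the action $(gf)(h)=f(g^{-1}h)$. We recall its topology from \cite[Appendix~C]{Williams}. Each $a\in C_0(G)$ defines a continuous section $u\mapsto a_u:=a|_{G^u}$, and every point of $\mathcal C$ lies on such a section. One has $f_n\to a_u$ if and only if $p(f_n)\to u$ and $\norm{f_n-a_{p(f_n)}}\to0$. For every continuous section $s$ over an open set $V$ and every $\varepsilon>0$, the tube
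\[
N(s,\varepsilon)=\{f\in\mathcal C:p(f)\in V,\ \norm{f-s(p(f))}<\varepsilon\}
\]
is open. The action, the vector space operations and the evaluation $(f,g)\mapsto f(g)$ are continuous. Evaluating along local sections of $r$ shows that $\mathcal C$ is Hausdorff, and $\mathcal C$ is second countable because $C_0(G)$ is separable. We work with the invariant subspace
\[
\PP=\{f\in\mathcal C:f\geq0,\ f\neq0\}.
\]

\begin{lemma}\label{Lem:Model}
The $G$-space $\PP$ is proper and satisfies \textup{(U)}.
\end{lemma}

\begin{proof}
Suppose that $f_n\to f$ and $g_nf_n\to a_u$ in $\PP$, where $a\in C_0(G)$. Pick $h$ with $f(h)>0$ and, for large $n$, elements $h_n\in G^{p(f_n)}$ with $h_n\to h$. Then
\[
|a(g_nh_n)-f_n(h_n)|\leq\norm{a_{r(g_n)}-g_nf_n}\to0,
\]
so $a(g_nh_n)\to f(h)>0$. As $a$ vanishes at infinity, $(g_nh_n)$ has a convergent subsequence, and hence so does $(g_n)$. Thus $\PP$ is proper.

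Let $Z=GC$ be a proper $G$-space with $C$ compact. Choose $c\geq0$ in $C_c(Z)$ with $c>0$ on $C$, and put $c^z(g)=c(g^{-1}z)$ for $g\in G^{p(z)}$. This function is non-zero, and it has finite support by properness. So $z\mapsto c^z$ is an equivariant map $Z\to\PP$.

To check continuity, let $z_n\to z$ and extend $c^z$ to some $a\in C_c(G)$. If $c^{z_n}\not\to c^z$, then along a subsequence there are $g_n\in G^{p(z_n)}$ with
\[
|c(g_n^{-1}z_n)-a(g_n)|\geq\varepsilon>0.
\]
For each $n$ we have $g_n\in\operatorname{supp}a$ or $g_n^{-1}z_n\in\operatorname{supp}c$. These supports are compact and $Z$ is proper, so a further subsequence of $(g_n)$ converges to some $g\in G^{p(z)}$. Then $c^z(g)\neq a(g)$, a contradiction.

Finally, any two $G$-maps $Z\to\PP$ are linearly homotopic, since the fibres of $\PP$ are convex.
\end{proof}

For a non-empty finite set $T\subseteq(0,\infty)$ consider the invariant set
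\[
W_T=\{f\in\PP:\norm f>\max T\text{ and $f$ takes no value in }T\}.
\]
Clearly $W_T\cap W_{T'}=W_{T\cup T'}$. These sets cover $\PP$, since each $f\in\PP$ takes only countably many values and so omits some $t\in(0,\norm f)$. The following observation is the heart of the proof.

\begin{lemma}\label{Lem:Gap}
Each $W_T$ is open in $\PP$ and has an equivariant deformation retraction onto a proper \'etale $G$-space.
\end{lemma}

\begin{proof}
Choose a point in each component of $[0,\infty)\setminus T$, taking $0$ in the first one. Let $\phi$ be the function that sends each component to its chosen point, and put
\[
X_T=\{f\in W_T:\phi\circ f=f\}.
\]
This is an invariant subspace of $\PP$, hence proper.

Fix $f\in W_T$ over $u$. The set $R=f(G^u)\cup\{0\}$ is compact and misses $T$. Let $\varepsilon=\operatorname{dist}(R,T)$, so that $0<\varepsilon\leq\min T$. Let $g_1,\dots,g_k$ be the points where $f\geq\varepsilon$; at one of them $f$ exceeds $\max T$. Choose continuous sections $\gamma_1,\dots,\gamma_k$ of $r$ over an open neighbourhood $V$ of $u$, with disjoint images and with $\gamma_i(u)=g_i$. Write $\chi_g$ for the characteristic function of $\{g\}$. The section $v\mapsto\chi_{\gamma_i(v)}$ of $\mathcal C$ is continuous, because locally it comes from a function in $C_c(\gamma_i(V))\subseteq C_0(G)$. Hence
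\[
s(v)=\sum_{i=1}^kf(g_i)\chi_{\gamma_i(v)}
\]
is a continuous section over $V$, and $N=N(s,\varepsilon)\cap\PP$ is an open neighbourhood of $f$ in $\PP$.

Let $f'\in N$ lie over $v$, and let $g\in G^v$. Then $s(v)(g)\in R$ and $|f'(g)-s(v)(g)|<\varepsilon$. So $f'(g)$ and $s(v)(g)$ lie in the same component of $[0,\infty)\setminus T$. It follows that $f'\in W_T$ and
\begin{equation}\label{Eq:Round}
\phi\circ f'=\sum_{i=1}^k\phi(f(g_i))\chi_{\gamma_i(v)}.
\end{equation}
Thus $W_T$ is open and $f\mapsto\phi\circ f$ is continuous on $W_T$.

If $f\in X_T$, the right-hand side of \eqref{Eq:Round} is $s(v)$, so $N\cap X_T=s(V)$. The anchor map takes this set homeomorphically onto $V$. Hence $X_T$ is \'etale.

Finally, the homotopy $(f,t)\mapsto(1-t)f+t\,\phi\circ f$ moves each value of $f$ within its component, so it stays in $W_T$. It is continuous and equivariant, fixes $X_T$, and ends in $X_T$.
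\end{proof}

\begin{thm}\label{Thm:Main}
Let $G$ be ample and let $x\in\KK^G(A,B)$. Assume that
\[
\cdot\otimes\res_H^G(x):\KK^H_*(C(H^{(0)}),A_{|H})\to\KK^H_*(C(H^{(0)}),B_{|H})
\]
is bijective for every compact open subgroupoid $H\subseteq G$. Then $\cdot\otimes x:\Ktop_*(G;A)\to\Ktop_*(G;B)$ is bijective.
\end{thm}

\begin{proof}
We first show that every proper \'etale $G$-space $X$ is good. Let $\mathcal U$ be the family of compact open subsets of $X$ on which $p$ is injective. Since $G$ is ample, $\mathcal U$ covers $X$. For $U\in\mathcal U$ the space $GU$ is \'etale and $G$-compact, and the associated subgroupoid $H$ of Section \ref{Sec:Comp} is compact and open. By Proposition \ref{Prop:Retract}, applied to $GU$ with $F=GU$, the map
\[
\cdot\otimes x:\KK^G_*(C_0(GU),A)\to\KK^G_*(C_0(GU),B)
\]
has the two-sided inverse $\infl\circ(\cdot\otimes\res^G_H(x))^{-1}\circ\comp$. So $GU$ is good. For $U'\in\mathcal U$ the set $GU'$ is open, and it is closed by Lemma \ref{Lem:Cocompact}. Hence $U\cap GU'\in\mathcal U$, and
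\[
GU\cap GU'=G(U\cap GU').
\]
Proposition \ref{Prop:Local}, applied to the cover $\{GU:U\in\mathcal U\}$, shows that $X$ is good.

By Lemma \ref{Lem:Gap} and homotopy invariance, every $W_T$ is now good. Proposition \ref{Prop:Local}, applied to the cover $\{W_T\}$, shows that $\PP$ is good. By Lemma \ref{Lem:Model} this is the assertion.
\end{proof}

Without ampleness there may be too few compact open subgroupoids, and one uses proper ones instead.

\begin{thm}\label{Thm:Etale}
Let $G$ be \'etale and let $x\in\KK^G(A,B)$. Assume that
\[
\cdot\otimes\res^G_H(x):\Ktop_*(H;A_{|H})\to\Ktop_*(H;B_{|H})
\]
is bijective for every proper open subgroupoid $H\subseteq G$. Then $\cdot\otimes x:\Ktop_*(G;A)\to\Ktop_*(G;B)$ is bijective.
\end{thm}

\begin{proof}
Repeat the previous proof, letting $\mathcal U$ consist of all open subsets of $X$ on which $p$ is injective. Only the claim that $GU$ is good needs a new argument. The subgroupoid $H$ is proper, so $H^{(0)}$ is a universal proper $H$-space. Every $G$-compact set $F\subseteq GU$ lies in $GO$ for some open set $O$ with compact closure in $U$, and then $F=G(F\cap\overline O)$. The $G$-compact subsets of $GU$ are therefore the sets $GC$ with $C\subseteq U$ compact. Moreover $(GC)_H=Hp(C)$, and these are exactly the $H$-compact subsets of $H^{(0)}$. Passing to the limit over $F$ in Proposition \ref{Prop:Retract} exhibits $\RK^G_*(GU;D)$ as a retract of $\Ktop_*(H;D_{|H})$, compatibly with $x$. Hence $GU$ is good.
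\end{proof}

The hypothesis in \cite[Theorem~1.1]{Mao} is phrased with $\KK^H_*(C_0(H^{(0)}),\cdot)$ in place of $\Ktop_*(H;\cdot)$. The two functors agree when $H^{(0)}$ is $H$-compact; we do not compare the two hypotheses in general.

\end{document}
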